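# Finite Internal Calculi for Separation Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete Hilbert-style calculus for first-order separation logic $\mathrm{SL}(\ast,\exists)$ over finite heaps. It has finitely many schemata, all written in the logic itself. Besides elementary laws, it has a rule for fresh locations and one induction rule, which says that one cannot keep deleting cells and redirecting a pointer forever. We also give finite internal calculi for the logics with list segments, with guarded quantification, and with the separating implication. As a result, a logic obtained by adding some of these four features to $\ast$ has a finite internal calculus exactly when it is decidable. For the undecidable logic with both $\exists$ and the separating implication, a single infinitary rule restores completeness.

**Keywords:** separation logic, internal calculus, finite axiomatisation, completeness.

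## 1 Introduction

**Complete calculi for assertion languages.** A complete Hilbert-style calculus identifies the principles on which a logic rests. For separation logic [15] with its intended finite heaps, few are known. Demri, Lozes and Mansutti [8] studied *internal* calculi, in which every line of a derivation is a formula of the logic, without labels or nominals. They found one for the quantifier-free logic $\mathrm{SL}(\ast,{-\!\!\ast})$, developed further in [9], and one for a logic $\mathrm{SL}(\ast,\exists{:}{\leadsto})$ whose quantifiers range over a path between two variables.

The complete systems we know for unrestricted quantifiers change the semantics or the language. They use abstract heaps [13], first-order definable heaps [4], a hybrid extension [3], or a fragment interpreted over possibly infinite heaps [11].

**Our motivations.** The method of [8] rewrites every formula into a Boolean combination of core formulae. Its schemata are indexed by numbers and by sets of variables. In the guarded logic, $\ast$ is handled by a "big-step" axiom defined through a composition of symbolic memory states, and a small-step axiomatisation is judged unfeasible.

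The full wand-free logic $\mathrm{SL}(\ast,\exists)$ is not treated in [8]. It is decidable, though not in elementary time [6], so the question is whether a finite list of principles accounts for its validities. The known method for monadic second-order logic on finite trees [10, 12] does not apply directly. It relativises formulae to subtrees, whereas $\mathrm{SL}(\ast,\exists)$ has no set variables and is strictly weaker than monadic second-order logic [1].

**Our contribution.** We prove the following results.

- Section 3 gives a finite internal calculus for $\mathrm{SL}(\ast,\exists)$ (Theorem 8). To our knowledge, it is the first completeness theorem for a proof system of this kind under the standard semantics.
- Section 4 gives finite small-step calculi for $\mathrm{SL}(\ast,\mathtt{ls})$ and $\mathrm{SL}(\ast,\exists{:}{\leadsto})$, each in its own language (Theorem 12). The big-step axiom of [8] is therefore avoidable.
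- Section 5 adds the separating implication. A finite calculus is complete for a fragment containing both logics of [8] (Theorem 14), and an $\omega$-rule makes it complete for the full logic (Theorem 15). We then determine which combinations of the four features have a finite internal calculus (Theorem 17).

Three ideas come from earlier work. Pushing a one-cell update through the connectives is the technique of dynamic separation logic [5]; see also the bounded wand of [6]. Replacing a bounded piece of a structure by a smaller equivalent piece is the principle of graph reduction [2]. Combining induction with the finiteness of the set of formulae of a given rank follows Doets [10]. Several of our elementary axioms are taken from [8, 9].

## 2 Preliminaries

**Separation logics.** A *memory state* $(s,h)$ consists of a store $s$, which maps variables to a countably infinite set of locations, and a heap $h$, which is a finite partial function on locations. A pair $(\ell,h(\ell))$ is a *cell* with *address* $\ell$. The formulae of $\mathrm{SL}(\ast)$ are

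$$\varphi::=\bot\mid \mathtt{emp}\mid x=y\mid x\hookrightarrow y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\ast\varphi .$$

Here $\mathtt{emp}$ says that $h$ is empty, and $x\hookrightarrow y$ says that $h(s(x))=s(y)$. The formula $\varphi\ast\psi$ says that $h$ is the union of two heaps with disjoint domains satisfying $\varphi$ and $\psi$, called the *factors*. We write $\mathrm{SL}(\ast,S)$ for the extension by a set $S$ of the following features.

- $\exists x\,\varphi$ quantifies over all locations.
- $\mathtt{ls}(x,y)$ says that $h$ is exactly a path without repeated locations from $s(x)$ to $s(y)$. The path is empty if $s(x)=s(y)$.
- $\exists z{:}\langle x\leadsto y\rangle\varphi$ says that there is a non-empty path from $s(x)$ to $s(y)$, and that $\varphi$ holds for some $z$ on the shortest one, both ends included.
- $\varphi\mathrel{-\!\!\ast}\psi$ says that adding any disjoint heap satisfying $\varphi$ yields a heap satisfying $\psi$.

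The formula $x\mapsto y:=x\hookrightarrow y\wedge\neg(\neg\mathtt{emp}\ast\neg\mathtt{emp})$ describes a one-cell heap. A formula is *pure* if it is a Boolean combination of equalities, and it is *over* $Y$ if its free variables lie in $Y$. We write $z\neq Y$ for $\bigwedge_{y\in Y}z\ne y$, and $\varphi[y/x]$ for the substitution of $y$ for $x$. Formulae are identified up to renaming of bound variables.

**Finite internal calculi.** A calculus is *internal* if it only manipulates formulae of the logic. It is *finite* if it has finitely many axiom and rule schemata, each a fixed expression in metavariables for formulae and variables. Substitution of a variable and side conditions on freeness or distinctness are allowed. Parameters ranging over numbers or sets are not. A formula $\varphi$ is *refutable* if $\vdash\neg\varphi$. Completeness means that every unsatisfiable formula is refutable.

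## 3 Hilbert-style proof system for $\mathrm{SL}(\ast,\exists)$

All our calculi contain System 1.

> **System 1: separating conjunction and single cells.** Propositional calculus, $x=x$, $\;x=y\wedge\varphi[x/z]\Rightarrow\varphi[y/z]$, and:
>
> - (B1) $\varphi\ast\psi\Rightarrow\psi\ast\varphi$
> - (B2) $(\varphi\ast\psi)\ast\chi\Rightarrow\varphi\ast(\psi\ast\chi)$
> - (B3) $\varphi\Leftrightarrow\varphi\ast\mathtt{emp}$
> - (B4) $(\varphi\vee\psi)\ast\chi\Rightarrow(\varphi\ast\chi)\vee(\psi\ast\chi)$
> - (B5) $e\ast\top\Rightarrow e$, where $e$ is $x=y$, $x\ne y$, $x\hookrightarrow y$ or $\neg\mathtt{emp}$
> - (B6) $(\neg x\hookrightarrow y)\ast(\neg x\hookrightarrow y)\Rightarrow\neg x\hookrightarrow y$
> - (B7) $\neg(x\hookrightarrow y\ast x\hookrightarrow z)$
> - (B8) $x\hookrightarrow y\Rightarrow\neg\mathtt{emp}\wedge(x\mapsto y\ast\top)$
> - (B9) $x\mapsto y\ast\varphi\Rightarrow\neg(x\mapsto y\ast\neg\varphi)$
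> - (B10) $x\mapsto y\wedge u\hookrightarrow v\Rightarrow u=x\wedge v=y$
> - (Sub) From $\varphi$ infer $\varphi[y/x]$.
> - (Mono) From $\varphi\Rightarrow\psi$ infer $\varphi\ast\chi\Rightarrow\psi\ast\chi$.

Let $\mathtt{alloc}(x):=\exists y\,x\hookrightarrow y$ and $\mathtt{occ}(x):=\exists y\,(x\hookrightarrow y\vee y\hookrightarrow x)$. Let $\mathtt{size}\ge n$ say that there are $n$ distinct allocated locations. The calculus $\mathcal H$ consists of Systems 1 and 2.

> **System 2: quantifiers.** The usual axioms and rules for $\exists$, and:
>
> - (Q1) $(\exists x\,\varphi)\ast\psi\Rightarrow\exists x\,(\varphi\ast\psi)$, where $x$ is not free in $\psi$
> - (Q2) $\neg\mathtt{emp}\Rightarrow\exists x\exists y\;x\hookrightarrow y$
> - (New) From $\neg((\varphi\wedge\neg\mathtt{occ}(x))\ast x\mapsto x)$ infer $\neg\varphi$, where $x$ is not free in $\varphi$.
> - (Ind) From $\varphi\Rightarrow\exists x\exists y\,(\psi\ast(\exists z\;x\mapsto z)\ast\neg\mathtt{emp})$ and $\psi\ast x\mapsto y\Rightarrow\varphi$, infer $\neg\varphi$. The variables $x,y,z$ are distinct.

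The axioms are plainly valid. The rule (New) is sound because a self-loop can always be added at an unused location. The premises of (Ind) say that any model of $\varphi$ yields another one by redirecting the cell at $x$ and deleting at least one other cell. So $\varphi$ has no model with a least number of cells, and hence no model. Thus $\mathcal H$ is sound.

### 3.1 A constructive elimination of one cell

We freely use replacement of provable equivalents, the commutative monoid laws for $\ast$, and its distribution over $\vee$ and $\exists$. Call $\chi$ *inherited* if $\vdash\chi\wedge(\varphi\ast\psi)\Rightarrow(\chi\wedge\varphi)\ast(\chi\wedge\psi)$ for all $\varphi,\psi$. By (B4), $\neg e$ is inherited whenever $\vdash e\ast\top\Rightarrow e$.

By (B5) and disjunctive normal forms, $\vdash\pi\ast\top\Rightarrow\pi$ for every pure $\pi$, including $\bot$. So pure formulae move freely in and out of $\ast$. We also have

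$$\vdash x\hookrightarrow y\wedge(\varphi\ast\psi)\Leftrightarrow((x\hookrightarrow y\wedge\varphi)\ast\psi)\vee(\varphi\ast(x\hookrightarrow y\wedge\psi)),\tag{1}$$

$$\vdash\mathtt{emp}\Rightarrow(\varphi\ast\psi\Leftrightarrow\varphi\wedge\psi).\tag{2}$$

The first follows from (B4)–(B6). In the second, left to right follows from (B3), since $\mathtt{emp}$ is inherited. Conversely, $\varphi$ gives $(\varphi\ast\psi)\vee(\varphi\ast\neg\psi)$, and under $\mathtt{emp}$ the second disjunct gives $\neg\psi$.

The *rank* of a formula is the nesting depth of $\ast$ and quantifiers. By induction on $n$, there are finitely many formulae of rank at most $n$ over a given finite set, up to provable equivalence.

Let $c$ be $x\mapsto y$. The *residual* $\varphi[c]$ says that $\varphi$ holds once $c$ is added. It leaves $\bot$ and equalities unchanged, and it commutes with $\neg$, $\wedge$ and $\exists u$ for $u\notin\{x,y\}$. The other clauses are

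$$\mathtt{emp}[c]:=\bot,\qquad(u\hookrightarrow v)[c]:=u\hookrightarrow v\vee(u=x\wedge v=y),$$

$$(\varphi\ast\psi)[c]:=(\varphi[c]\ast\psi)\vee(\varphi\ast\psi[c]).$$

Taking a residual does not increase the rank.

**Lemma 1.** $\vdash c\ast\varphi[c]\Leftrightarrow x\hookrightarrow y\wedge\varphi$.

*Proof.* We use induction on $\varphi$. By (B5), (B8) and (B9), $\vdash c\ast\neg\psi\Leftrightarrow x\hookrightarrow y\wedge\neg(c\ast\psi)$. So, under the hypothesis $x\hookrightarrow y$, the operation $\psi\mapsto c\ast\psi$ commutes with the Boolean connectives. It commutes with $\exists$ by (Q1).

Pure atoms are immediate. For $\mathtt{emp}$, both sides are refutable. For $u\hookrightarrow v$, left to right follows from (B5). The converse holds because $c\ast\neg((u\hookrightarrow v)[c])$ implies $\neg u\hookrightarrow v$, by (B10) and (B6). For $\ast$, apply (1) and the induction hypothesis. ∎

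**Example.** By Lemma 1, $x\hookrightarrow y\wedge x\hookrightarrow z$ implies $x\mapsto y\ast(x\hookrightarrow z\vee z=y)$. By (B7), this implies $y=z$. So functionality of the heap is derivable.

### 3.2 A constructive elimination of fresh variables

**Lemma 2.** Let $o(x)$ be a formula over $\{x\}$. Consider a calculus that contains System 1, proves $o(x)\ast\top\Rightarrow o(x)$, and has the rule (New) with $o$ in place of $\mathtt{occ}$. Let $Y$ be finite, and let $z$ be outside $Y$ and not free in $\varphi$. If $\vdash\neg o(z)\wedge z\ne Y\Rightarrow\varphi$, then $\vdash\varphi$.

*Proof.* Let $m=|Y|$ and take new variables $z_0,\dots,z_m$. Put $\varphi_0:=\neg\varphi$ and $\varphi_{i+1}:=(\varphi_i\wedge\neg o(z_i))\ast z_i\mapsto z_i$. Since $\neg o$ is inherited, $\varphi_{m+1}$ implies

$$\Big(\neg\varphi\wedge\bigwedge\nolimits_i\neg o(z_i)\Big)\ast z_0\mapsto z_0\ast\dots\ast z_m\mapsto z_m .$$

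The first factor makes each $z_i$ equal to a member of $Y$, while (B7) makes the $z_i$ pairwise distinct. Hence $\vdash\neg\varphi_{m+1}$, and $m+1$ applications of (New) give $\vdash\neg\varphi_0$. ∎

Let $\mathtt{new}_Y(z):=\neg\mathtt{occ}(z)\wedge z\ne Y$. This formula is inherited, and Lemma 2 gives $\vdash\exists z\,\mathtt{new}_Y(z)$.

**Lemma 3.** Let $\varphi$ be over $Y\cup\{z\}$, with $z\notin Y$. There is $\varphi^{-z}$ over $Y$, of no greater rank, such that $\vdash\mathtt{new}_Y(z)\Rightarrow(\varphi\Leftrightarrow\varphi^{-z})$.

*Proof.* We use induction on the rank, and then on $\varphi$. Replace $z=z$ by $\top$ and every other atom containing $z$ by $\bot$. The construction commutes with the Boolean connectives. It also commutes with $\ast$, because $\mathtt{new}_Y(z)$ is inherited.

For $\exists u\,\theta$, let $\theta_1:=(\theta[z/u])^{-z}$, which is over $Y$, and $\theta_2:=\theta^{-z}$, which is over $Y\cup\{u\}$. Under $\mathtt{new}_Y(z)$, the formula $\exists u\,\theta$ is equivalent to $\theta_1\vee\exists u\,(u\ne z\wedge\theta_2)$.

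It remains to show that the condition $u\ne z$ can be dropped. The induction hypothesis for $\theta_2$ gives $\vdash\mathtt{new}_Y(u)\Rightarrow(\theta_2\Leftrightarrow\theta_2^{-u})$. So if $\theta_2[z/u]$ holds, then $\theta_2$ holds for every $u$ satisfying $\mathtt{new}_{Y\cup\{z\}}(u)$, and such a $u$ provably exists. We may therefore take $\theta_1\vee\exists u\,\theta_2$. ∎

### 3.3 Reasoning about explicit heaps

A *pattern* $t$ is a finite partial map from variables to variables. Let $|t|$ be its number of cells and $V(t)$ the set of its variables. Let $\hat t$ be the separating conjunction of the formulae $x\mapsto t(x)$, which is $\mathtt{emp}$ if $t$ is empty. Let $\varphi[t]$ be the iterated residual of $\varphi$ by these cells. Iterating Lemma 1 and (B9) gives

$$\vdash\hat t\ast\varphi[t]\Leftrightarrow(\hat t\ast\top)\wedge\varphi,\qquad\vdash\hat t\ast(\varphi\wedge\psi)\Leftrightarrow(\hat t\ast\varphi)\wedge(\hat t\ast\psi).\tag{3}$$

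We use three $\ast$-free formulae:

- $\mathtt{dist}(t)$ says that the addresses of $t$ are pairwise distinct;
- $\mathtt{in}(t):=\mathtt{dist}(t)\wedge\bigwedge_{x\in\operatorname{dom}t}x\hookrightarrow t(x)$;
- $\mathtt{free}(t):=\mathtt{dist}(t)\wedge\bigwedge_{x\in\operatorname{dom}t}\neg\mathtt{alloc}(x)$.

A *graph* is a non-empty set with a partial function on it. Both may be infinite. Formulae without $\ast$ are interpreted in graphs in the obvious way.

**Lemma 4.** Let $\alpha,\beta$ be $\ast$-free.

(a) If $\alpha$ is true in all graphs, then $\vdash\alpha$.

(b) Suppose that whenever $\alpha$ holds in a graph, so does $\mathtt{in}(t)$, and $\beta$ holds once the cells of $t$ are deleted. Then $\vdash\alpha\Rightarrow\hat t\ast\beta$.

*Proof.* Part (a) is Gödel's completeness theorem, since $\mathcal H$ proves functionality and $\mathtt{emp}\Leftrightarrow\neg\exists x\exists y\,x\hookrightarrow y$.

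For (b), Lemma 1 and induction on $|t|$ give $\vdash\mathtt{in}(t)\Rightarrow\hat t\ast\top$. By (B7), $\vdash\hat t\ast\top\Rightarrow\hat t\ast\mathtt{free}(t)$. So (a) and (3) give $\vdash\alpha\Rightarrow\hat t\ast(\mathtt{free}(t)\wedge\alpha[t])$. The implication $\mathtt{free}(t)\wedge\alpha[t]\Rightarrow\beta$ is true in all graphs, and we conclude by (a). ∎

**Lemma 5.** For all $t$ and $\varphi$ there is a pure $\pi$ such that $\vdash\hat t\Rightarrow(\varphi\Leftrightarrow\pi)$. If $\varphi$ is unsatisfiable, then $\vdash\varphi\Rightarrow\mathtt{size}\ge N$ for every $N$.

*Proof.* Under $\mathtt{emp}$, every formula is provably equivalent to a pure one. Indeed, $\hookrightarrow$ is false, $\ast$ becomes $\wedge$ by (2), and quantifiers over pure formulae are eliminated using $\vdash\exists z\,(z\ne Y)$. Let $\pi$ be such a pure formula for $\varphi[t]$. By (3), $\hat t\wedge\varphi$ is equivalent to $\hat t\ast(\mathtt{emp}\wedge\varphi[t])$, hence to $\hat t\wedge\pi$.

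If $\varphi$ is unsatisfiable, so is the pure formula $\pi\wedge\mathtt{dist}(t)$, which is therefore refutable. Thus $\vdash\hat t\Rightarrow\neg\varphi$ for every $t$. By Lemma 4, $\neg\,\mathtt{size}\ge N$ implies a finite disjunction of formulae $\exists\bar v\,\hat t$, where $\bar v$ are new variables. ∎

### 3.4 Finding a piece in a large heap

**Lemma 6.** Let $\theta$ be $\ast$-free. Suppose that every graph satisfying $\theta$ under some store has a cell whose deletion preserves $\theta$. Then $\vdash\neg\theta$.

*Proof.* Take new variables $x,y$. Let $\alpha$ be a $\ast$-free formula saying that $x\hookrightarrow y$ and that $\theta$ holds once this cell is deleted. Lemma 4 gives $\vdash\theta\Rightarrow\exists x\exists y\,\alpha$ and $\vdash\alpha\Rightarrow x\mapsto y\ast\theta$. Hence $\vdash\theta\Rightarrow\theta\ast\neg\mathtt{emp}$.

As $\theta$ implies $\exists x\exists y\,x\hookrightarrow y$, Lemma 1 also gives $\vdash\theta\Rightarrow\exists x\exists y\,(\theta[x\mapsto y]\ast x\mapsto y)$. Together these yield the first premise of (Ind) with $\psi:=\theta[x\mapsto y]$. The second premise follows from Lemma 1. ∎

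Fix two variables $R=\{r_1,r_2\}$. For a pattern $t$, put $Z_t:=V(t)\setminus R$ and

$$\mathtt{new}(t):=\bigwedge\nolimits_{z\in Z_t}\mathtt{new}_{(R\cup Z_t)\setminus\{z\}}(z).$$

So $\hat t\ast\mathtt{new}(t)$ describes a copy of $t$ that meets the rest of the heap at most in $r_1$ and $r_2$.

**Lemma 7.** For every $N\ge1$ there is a finite set $P$ of patterns, each with at least $N$ cells, such that

$$\vdash\mathtt{size}\ge N\Rightarrow\bigvee\nolimits_{t\in P}\exists R\,\exists Z_t\,(\hat t\ast\mathtt{new}(t)).$$

*Proof.* For a partial function $g$, let $D_g(a)$ be the set of locations other than $a$ from which $a$ is reachable. Call $a$ *heavy* if $|D_g(a)|\ge N$. This is expressible without $\ast$: there are distinct $b_1,\dots,b_N\ne a$ with $g(b_i)\in\{a,b_1,\dots,b_{i-1}\}$ for all $i$.

Given a graph with function $f$ and a location $v$, let $g$ be $f$ without its cell at $v$, if there is one. Let $\theta(v)$ state the following about $g$:

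(i) every heavy location in $\operatorname{dom}g$ has a heavy predecessor;

(ii) some heavy $p\in\operatorname{dom}g$ has $g(p)\notin\operatorname{dom}g$.

Suppose $\theta(v)$ holds, and delete the cell at $p$. Any path using this cell ends at $g(p)$, so only $D_g(g(p))$ changes. As $p$ is not a predecessor of any location in $\operatorname{dom}g$, condition (i) persists. A heavy predecessor of $p$ now witnesses (ii). By Lemma 6, $\vdash\forall v\,\neg\theta(v)$.

*Claim.* In a graph with at least $N$ cells that satisfies $\forall v\,\neg\theta(v)$, some set $C$ of cells with $N\le|C|<2N$ shares at most two locations with the other cells.

First suppose that some $v$ is heavy for $f$. It is then heavy for $g$, and $v\notin\operatorname{dom}g$. Either $v$ has no heavy predecessor, or (ii) holds and so (i) fails. In both cases, $g$ has a heavy location $r$ with no heavy predecessor.

The sets $\{p\}\cup D_g(p)$, for $g(p)=r$, have at most $N$ elements each and cover $D_g(r)$. Adding them one at a time, we obtain a union $A$ with $N\le|A|<2N$. This set is closed under $g$-predecessors, and $g(A)\subseteq A\cup\{r\}$. So the cells with address in $A$ share at most $r$ and $f(v)$ with the other cells of $f$.

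Now suppose that no location is heavy for $f$. No forward orbit contains $N+1$ distinct locations, so each orbit stops or enters a cycle. Each connected component therefore has a location reachable from all of its locations, and so has at most $N$ cells. A suitable union of components serves as $C$. This proves the claim.

Let $P$ consist of the patterns $t$ with $N\le|t|<2N$ on $R$ and $4N$ further variables. Let $\alpha_t$ be a $\ast$-free formula stating $\mathtt{in}(t)$ and that $\mathtt{new}(t)$ holds once the cells of $t$ are deleted. By the claim and Lemma 4(a), $\vdash\mathtt{size}\ge N\Rightarrow\bigvee_t\exists R\,\exists Z_t\,\alpha_t$. We conclude by Lemma 4(b). ∎

### 3.5 Completeness by shrinking pieces

**Theorem 8.** $\mathcal H$ is sound and complete for $\mathrm{SL}(\ast,\exists)$.

*Proof.* It suffices to refute every unsatisfiable sentence $\varphi$.

*Finitely many kinds of pieces.* For a non-empty pattern $t$, eliminate the variables of $Z_t$ from $\varphi[t]$ by Lemma 3. We obtain a formula $\varphi_t$ over $R$ whose rank is at most that of $\varphi$. With $\kappa_t:=\varphi_t\wedge\mathtt{new}(t)$, (3) gives

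$$\vdash\varphi\wedge(\hat t\ast\mathtt{new}(t))\Rightarrow\hat t\ast\kappa_t,\qquad\vdash\hat t\ast\kappa_t\Rightarrow\varphi.\tag{4}$$

Call $t$ and $t'$ *similar* if $\operatorname{dom}t\cap R=\operatorname{dom}t'\cap R$ and $\vdash\varphi_t\Leftrightarrow\varphi_{t'}$. There are finitely many similarity classes. Choose a representative of each, and let $m$ bound their numbers of cells. Take $P$ from Lemma 7 with $N=2m+2$. Lemma 5, Lemma 7 and (4) give

$$\vdash\varphi\Rightarrow\bigvee\nolimits_{t\in P}\exists R\,\exists Z_t\,(\hat t\ast\kappa_t).\tag{5}$$

*Replacing a piece.* Fix $t\in P$ with representative $t'$. Since $|Z_{t'}|\le2m\le|\operatorname{dom}t\setminus R|$, we may rename $Z_{t'}$ injectively into $\operatorname{dom}t\setminus R$. This does not affect $\varphi_{t'}$, and (4) remains derivable for the renamed pattern. Now $\operatorname{dom}t'\subseteq\operatorname{dom}t$ and $\vdash\kappa_t\Rightarrow\kappa_{t'}$. Hence

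$$\vdash\widehat{t'}\ast\kappa_t\Rightarrow\varphi.\tag{6}$$

Write $\operatorname{dom}t'=\{a_1,\dots,a_k\}$, where $1\le k\le m$. Partition $\operatorname{dom}t\setminus\operatorname{dom}t'$ into $k$ non-empty blocks. Put $t_0:=t$. Obtain $u_i$ from $t_{i-1}$ by deleting $a_i$ and the $i$-th block, and obtain $t_i$ from $u_i$ by adding the cell $a_i\mapsto t'(a_i)$. Then $t_k=t'$. With new variables $x,y$, define

$$\chi_{t,i}:=\exists R\,\exists Z_t\,(\hat t_i\ast\kappa_t),\qquad\psi_{t,i}:=\exists R\,\exists Z_t\,\big(x=a_i\wedge y=t'(a_i)\wedge(\hat u_i\ast\kappa_t)\big).$$

For $1\le i\le k$, regrouping factors gives

$$\vdash\chi_{t,i-1}\Rightarrow\exists x\exists y\,(\psi_{t,i}\ast(\exists z\;x\mapsto z)\ast\neg\mathtt{emp}),\qquad\vdash\psi_{t,i}\ast x\mapsto y\Rightarrow\chi_{t,i}.$$

Moreover, $\vdash\chi_{t,k}\Rightarrow\varphi$ by (6).

*The induction.* Let $\Phi$ be the disjunction of $\varphi$ and of all $\chi_{t,i}$ with $t\in P$ and $0\le i<k$, where $k$ depends on $t$. Let $\Psi$ be the disjunction of all the $\psi_{t,i}$. The implications above and (5) yield both premises of (Ind) for $\Phi$ and $\Psi$. Thus $\vdash\neg\Phi$, and so $\vdash\neg\varphi$. ∎

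**Ingredients of the method.** The proof never composes the descriptions of two arbitrary heaps. It only adds a single cell to an arbitrary heap (Lemma 1) or forgets a variable that has become irrelevant (Lemma 3). Neither step increases the rank, so only finitely many formulae arise. The next section uses the same two steps in weaker languages.

## 4 How to axiomatise list segments and guarded quantification in finitely many steps

The calculus $\mathcal H$ uses unrestricted quantifiers, so it is not internal to $\mathrm{SL}(\ast,\mathtt{ls})$ or $\mathrm{SL}(\ast,\exists{:}{\leadsto})$. We treat these two logics together.

### 4.1 Two calculi with list induction

In $\mathrm{SL}(\ast,\mathtt{ls})$, put

$$\mathtt{reach}(a,b):=\mathtt{ls}(a,b)\ast\top,\qquad a\rhd b:=a\hookrightarrow b\vee(a\ne b\wedge\mathtt{reach}(a,b)).$$

In $\mathrm{SL}(\ast,\exists{:}{\leadsto})$, put

$$\mathtt{on}(a,u,b):=\exists z{:}\langle a\leadsto b\rangle\,z=u,\qquad a\rhd b:=\mathtt{on}(a,a,b),\qquad\mathtt{reach}(a,b):=a=b\vee a\rhd b.$$

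In both logics, $\mathtt{reach}$ is reachability in zero or more steps, and $a\rhd b$ implies that $a$ is allocated. We regard $\mathtt{reach}$ in the first logic, and $\mathtt{on}$ in the second, as atoms of rank $0$.

> **System 3: reachability.**
>
> - (R1) $\mathtt{reach}(a,b)\Leftrightarrow a=b\vee a\rhd b$
> - (R2) $a\hookrightarrow b\Rightarrow a\rhd b$
> - (R3) $\mathtt{reach}(a,b)\wedge\mathtt{reach}(b,d)\Rightarrow\mathtt{reach}(a,d)$
> - (R4) $\mathtt{reach}(a,b)\wedge\mathtt{reach}(a,d)\Rightarrow\mathtt{reach}(b,d)\vee\mathtt{reach}(d,b)$
> - (R5) $(a\rhd b)\ast\top\Rightarrow a\rhd b$
> - (R6) $\neg((a\rhd b)\ast(a\rhd d))$
> - (R7) $x\mapsto y\ast\big(\mathtt{reach}(a,b)\vee(\mathtt{reach}(a,x)\wedge\mathtt{reach}(y,b))\big)\Leftrightarrow x\hookrightarrow y\wedge\mathtt{reach}(a,b)$
> - (R8) $a\hookrightarrow d\wedge a\rhd b\Rightarrow a\mapsto d\ast\mathtt{reach}(d,b)$
> - (Cell-Ind) From $\mathtt{emp}\Rightarrow\psi$ and $x\mapsto y\ast\psi\Rightarrow\psi$, infer $\psi$. Here $x,y$ are distinct and not free in $\psi$.
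> - (List-Ind) From $\neg(z\rhd b)\Rightarrow\psi$ and $z\mapsto z'\ast\psi[z'/z]\Rightarrow\psi$, infer $\psi$. Here $z'$ differs from $z$ and is not free in $\psi$.

The calculus $\mathcal H_{\mathtt{ls}}$ consists of Systems 1 and 3 and the axiom

$$\mathtt{ls}(a,b)\Leftrightarrow\mathtt{reach}(a,b)\wedge\neg(\neg\mathtt{emp}\ast\mathtt{reach}(a,b)).$$

By this axiom, we may assume that $\mathtt{ls}$ occurs only inside atoms $\mathtt{reach}$. The calculus $\mathcal H_{\leadsto}$ consists of Systems 1, 3 and 4.

> **System 4: guarded quantification.**
>
> - (G1) $\mathtt{on}(a,u,b)\wedge\varphi[u/z]\Rightarrow\exists z{:}\langle a\leadsto b\rangle\varphi$
> - (G2) $\mathtt{on}(a,u,b)\Rightarrow a\rhd b\wedge\mathtt{reach}(a,u)\wedge\mathtt{reach}(u,b)$
> - (G3) $x\mapsto y\ast\mathtt{on}(a,u,b)[x\mapsto y]\Leftrightarrow x\hookrightarrow y\wedge\mathtt{on}(a,u,b)$
> - (Elim) From $(\mathtt{on}(a,z,b)\wedge\varphi)\ast\psi\Rightarrow\chi$, infer $(\exists z{:}\langle a\leadsto b\rangle\varphi)\ast\psi\Rightarrow\chi$. Here $z\notin\{a,b\}$, and $z$ is not free in $\psi$ or $\chi$.

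In (G3), $\mathtt{on}(a,u,b)[x\mapsto y]$ abbreviates the fixed formula

$$\mathtt{on}(a,u,b)\vee\Big(\nu\wedge\big(u=a\vee\mathtt{on}(a,u,x)\vee u=y\vee(y\ne b\wedge\mathtt{on}(y,u,b))\big)\Big),$$

where $\nu:=\neg(a\rhd b)\wedge\mathtt{reach}(a,x)\wedge\mathtt{reach}(y,b)$.

Axiom (G3) is valid because adding a cell leaves an existing shortest path unchanged, while a new path runs from $a$ to $x$ and then from $y$ to $b$. The other axioms and (Elim) follow directly from the semantics. Both induction rules are sound by induction on the number of cells.

### 4.2 Eliminating cells and isolated variables

Let $\mathtt{iso}_Y(z):=\neg(z\rhd z)\wedge\bigwedge_{y\in Y}(\neg\mathtt{reach}(y,z)\wedge\neg\mathtt{reach}(z,y))$. By (R1) and (R5), negations of $\rhd$ and of $\mathtt{reach}$ are inherited, and so is $\mathtt{iso}_Y(z)$.

**Lemma 9.** In $\mathcal H_{\mathtt{ls}}$ and $\mathcal H_{\leadsto}$, there are residuals that do not increase the rank and satisfy Lemma 1. Lemma 3 holds with $\mathtt{iso}_Y(z)$ in place of $\mathtt{new}_Y(z)$.

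*Proof.* The residuals of the new atoms are given by (R7) and (G3). For the guarded quantifier, write $\mathtt{on}(a,z,b)[c]$ as a disjunction of formulae $\mu\wedge\mathtt{on}(a',z,b')$ and $\mu\wedge z=a'$, with $z$ absent from $\mu,a',b'$. Define $(\exists z{:}\langle a\leadsto b\rangle\varphi)[c]$ by replacing these disjuncts with $\mu\wedge\exists z{:}\langle a'\leadsto b'\rangle\varphi[c]$ and $\mu\wedge\varphi[c][a'/z]$, respectively.

By (G1), (Elim) and (Sub), the resulting formula obeys the introduction and elimination rules of $\exists z\,(\mathtt{on}(a,z,b)[c]\wedge\varphi[c])$, also under $\ast$. By (G3) and the induction hypothesis,

$$\vdash c\ast(\mathtt{on}(a,z,b)[c]\wedge\varphi[c])\Leftrightarrow x\hookrightarrow y\wedge\mathtt{on}(a,z,b)\wedge\varphi .$$

Introducing and eliminating $z$ on each side gives Lemma 1.

To define $\varphi^{-z}$, replace $z=z$ and $\mathtt{reach}(z,z)$ by $\top$. Replace by $\bot$ every other atom containing $z$ and every quantified subformula with $z$ in its guard. These replacements are justified by (R1), (R2) and (G2). The induction passes through $\ast$ by inheritance. It passes through a quantifier with guard $a,b\in Y$ because (G2) and (R3) give $\vdash\mathtt{iso}_Y(z)\wedge\mathtt{on}(a,u,b)\Rightarrow\mathtt{iso}_{Y\cup\{u\}}(z)$. ∎

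A *size formula* is built from $\bot$ and $\mathtt{emp}$ by Boolean connectives and $\ast$. Its truth depends only on the number of cells.

**Lemma 10.** System 1 with (Cell-Ind) refutes every unsatisfiable size formula.

*Proof.* Let $\tau$ be the disjunction of the unsatisfiable size formulae of rank at most $n$, one from each class of provable equivalence. Then $\tau[x\mapsto y]$ is also an unsatisfiable size formula of rank at most $n$, so it provably implies $\tau$. Lemma 1 now gives $\vdash x\mapsto y\ast\neg\tau\Rightarrow\neg\tau$.

By (2), either $\vdash\mathtt{emp}\Rightarrow\tau$ or $\vdash\mathtt{emp}\Rightarrow\neg\tau$. Soundness excludes the first. Apply (Cell-Ind). ∎

### 4.3 Completeness by cutting paths

Neither logic has $\mathtt{alloc}$, so we record unallocated variables in a frame. For a finite set $F$ of variables, let $\hat F$ be the separating conjunction of the cells $w\mapsto w^\circ$ for $w\in F$, where the variables $w^\circ$ are used nowhere else. Call $\varphi$ *$F$-unsatisfiable* or *$F$-refutable* if $\hat F\ast\varphi$ is unsatisfiable or refutable, respectively. The first condition means that $\varphi$ has no model in which the variables of $F$ denote distinct unallocated locations.

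By (1), (R2) and (R6),

$$\vdash w\hookrightarrow w'\wedge(\hat F\ast(\varphi\wedge w\rhd v))\Rightarrow\hat F\ast(\varphi\wedge w\rhd v\wedge w\hookrightarrow w').\tag{7}$$

**Lemma 11 (Cut).** Let $\varphi$ be $F$-unsatisfiable, let $w\notin F$, and let $w'$ be new. Then $\varphi[w\mapsto w']$ is $(F\cup\{w\})$-unsatisfiable. Moreover, $\varphi\wedge w\rhd v$ is $F$-refutable if, for some $\Gamma$,

- $\vdash\varphi\wedge w\rhd v\wedge w\hookrightarrow w'\Rightarrow w\mapsto w'\ast\Gamma$, and
- $\Gamma\wedge\varphi[w\mapsto w']$ is $(F\cup\{w\})$-refutable.

*Proof.* The first statement follows by adding the cell $w\mapsto w'$ to a model. For the second, let $\chi:=\neg(\hat F\ast(\varphi\wedge w\rhd v))$. By (7), (B9) and Lemma 9, the formula $w\hookrightarrow w'\wedge\neg\chi$ implies $\hat F\ast w\mapsto w'\ast(\Gamma\wedge\varphi[w\mapsto w'])$. This is refutable, by substituting $w'$ for $w^\circ$ in the hypothesis. So $\vdash w\hookrightarrow w'\Rightarrow\chi$.

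For a new variable $z$, both premises of (List-Ind) are now derivable for $b:=v$ and $\psi:=(z=w\wedge z\rhd v\Rightarrow\chi)$. Substituting $w$ for $z$ in the conclusion gives $\vdash w\rhd v\Rightarrow\chi$. Finally, $\neg\chi$ implies $w\rhd v$ by (R5). Hence $\vdash\chi$. ∎

**Theorem 12.** $\mathcal H_{\mathtt{ls}}$ is sound and complete for $\mathrm{SL}(\ast,\mathtt{ls})$, and $\mathcal H_{\leadsto}$ is sound and complete for $\mathrm{SL}(\ast,\exists{:}{\leadsto})$.

*Proof.* Let a finite set $Y$ be partitioned into $F$, $U$ and $T$, and put

$$\Theta:=\bigwedge\nolimits_{z\in T}\bigvee\nolimits_{b\in F\cup U}\mathtt{reach}(z,b).$$

We show that $\varphi\wedge\Theta$ is $F$-refutable for every $F$-unsatisfiable $\varphi$ over $Y$. The case $F=T=\emptyset$ is completeness. We use lexicographic induction on $(|U|,|T|)$, for all $F$ simultaneously.

Cutting at $w\in U\cup T$ moves $w$ into $F$ and puts its successor $w'$ into $T$. Let $\Theta'$ be the formula of the new partition. For $v\in Y$,

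$$\vdash\Theta\wedge w\rhd v\wedge w\hookrightarrow w'\Rightarrow w\mapsto w'\ast\Theta'.\tag{8}$$

Indeed, by (R7), a variable that reached $b$ still reaches $b$ or $w$ once the cell is removed. By (R8), $w'$ reaches $v$, and we use (R3) if $v\in T\setminus\{w\}$.

*Step 1: reductions.* The following formulae are $F$-refutable.

- $w\rhd v$ for $w\in F$ and $v\in Y$, by (R2) and (R6).
- $\varphi\wedge\Theta\wedge u\rhd v$ for $u\in U$ and $v\in Y$. This follows from Lemma 11, (8) and the induction hypothesis, since cutting at $u$ decreases $|U|$.
- $\varphi\wedge\Theta\wedge z=v$ for $z\in T$ and $v\in Y\setminus\{z\}$. This follows from the induction hypothesis for $\varphi[v/z]$ and $T\setminus\{z\}$.

So, under $\hat F\ast{-}$, we may conjoin to $\varphi\wedge\Theta$ the formula

$$\Delta:=\bigwedge\nolimits_{u\in F\cup U,\ v\in Y}\neg(u\rhd v)\ \wedge\ \bigwedge\nolimits_{z\in T}z\ne Y\setminus\{z\}.$$

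*Step 2: the case $T=\emptyset$.* Distinguish cases on a complete consistent description $E$ of the equalities in $Y$. If $E$ identifies two members of $F$, we conclude by (B7).

Otherwise, note that $\Delta\wedge E$ is inherited, decides all atoms over $Y$ except $\mathtt{emp}$, and refutes all guarded quantifications with guards in $Y$. Under $\Delta\wedge E$, therefore, $\varphi$ is provably equivalent to a size formula $\sigma$. Suppose $\sigma$ had a model with $n$ cells. A store satisfying $E$, together with $n$ self-loops outside the values of $Y$, would satisfy $\varphi$ and leave $F$ unallocated. So $\sigma$ is unsatisfiable, and Lemma 10 applies.

*Step 3: the case $T\neq\emptyset$.* For $z\in T$, $b\in F\cup U$ and $B\subseteq T\setminus\{z\}$, put

$$I:=\Theta\wedge\mathtt{reach}(z,b)\wedge\bigwedge\nolimits_{u\in T\setminus(B\cup\{z\})}\neg\mathtt{reach}(u,b).$$

We show that $\varphi\wedge I$ is $F$-refutable by an inner induction on $|B|$, again for all $F$ and $\varphi$. Taking $B=T\setminus\{z\}$ and letting $b$ vary then finishes the proof.

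Let $n$ be the rank of $\varphi$. Let $\tau$ be the disjunction of all $F$-unsatisfiable formulae over $Y$ of rank at most $n$, up to provable equivalence. It suffices to derive $\psi:=\neg(\hat F\ast(I\wedge\tau))$.

The formula $I\wedge\Delta$ implies $z\rhd b$. By (R1) and (R3), it also implies $\neg\mathtt{reach}(v,z)$ for every $v\in Y\setminus(B\cup\{z\})$.

For $u\in B$, apply Lemma 11 at $z$ to $\tau\wedge I\wedge\Delta\wedge\mathtt{reach}(u,z)$. Once the cell $z\mapsto z'$ is removed, $z'$ reaches $b$ by (R8), and $u$ still reaches $z$ by (R7). Neither of $z$ and $b$ reaches the other, by (R6) and inheritance. So $u$ does not reach $b$, by (R4). With (8), the remaining heap satisfies the formula $I$ for $F\cup\{z\}$, $z'$ and $B\setminus\{u\}$. The inner induction hypothesis refutes this case. We have obtained

$$\vdash\hat F\ast(I\wedge\tau)\Rightarrow\hat F\ast\Big(I\wedge\tau\wedge z\rhd b\wedge\bigwedge\nolimits_{v\in Y\setminus\{z\}}\neg\mathtt{reach}(v,z)\Big).\tag{9}$$

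By (R5), this gives the first premise of (List-Ind) for $\psi$.

For the second premise, assume $z\mapsto z'\ast\psi[z'/z]$ and $\neg\psi$. By (9) and (7), the cell $z\mapsto z'$ lies in the second factor of (9). Remove it from that factor, and put $Y':=(Y\setminus\{z\})\cup\{z'\}$. What remains of the factor satisfies:

- $I[z'/z]$, by (R7), (R8) and inheritance;
- $\mathtt{iso}_{Y'}(z)$: every $z\rhd v$ fails by (R6), no $v\in Y\setminus\{z\}$ reaches $z$ by inheritance, and $z'$ does not reach $z$ by (R4), since it reaches $b$;
- $\tau[z\mapsto z']$, and hence $\tau_1:=(\tau[z\mapsto z'])^{-z}$, by Lemma 9.

The formula $\tau_1$ is over $Y'$ and has rank at most $n$. It is $F$-unsatisfiable, since a model could be extended to a model of $\tau$ by a cell $z\mapsto z'$ at an unused address. Hence $\vdash\tau_1\Rightarrow\tau[z'/z]$.

We have thus derived $z\mapsto z'\ast\hat F\ast(I\wedge\tau)[z'/z]$, which contradicts $z\mapsto z'\ast\psi[z'/z]$ by (B9). The rule (List-Ind) now gives $\vdash\psi$. ∎

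## 5 Adding the separating implication

Let $\mathcal H_{-\!\ast}$ be $\mathcal H$, with its schemata ranging over $\mathrm{SL}(\ast,\exists,{-\!\!\ast})$, together with the following sound system.

> **System 5: separating implication.**
>
> - (Adj) From $\varphi\ast\psi\Rightarrow\chi$ infer $\varphi\Rightarrow(\psi\mathrel{-\!\!\ast}\chi)$, and conversely.
> - (W) $(x\mapsto y\mathrel{-\!\!\ast}\bot)\Rightarrow\mathtt{alloc}(x)$

### 5.1 A constructive elimination of bounded wands

A *counter-extension* for $\varphi\mathrel{-\!\!\ast}\psi$ is a disjoint heap that satisfies $\varphi$ and whose addition falsifies $\psi$. The wand is *bounded* if, for some $k$, every state that falsifies it has a counter-extension with at most $k$ cells. This clearly holds if $\varphi$ implies $\mathtt{size}\le k$, which is the restriction studied in [6].

It also holds whenever $\psi$ belongs to $\mathrm{SL}(\ast,{-\!\!\ast})$. Let $X$ contain the free variables of the wand. By [14], $\psi$ is equivalent to a Boolean combination of the formulae $x=y$, $\mathtt{alloc}(x)$, $x\hookrightarrow y$ and $\mathtt{size}\ge j$, for $x,y\in X$ and $j$ up to some bound. Fix one model of $\varphi$ for each truth assignment to these formulae that is compatible with $\varphi$. Any counter-extension can be replaced by a suitably renamed copy of the fixed model with the same assignment.

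**Lemma 13.** For wand-free $\alpha,\beta$ and $k\ge0$, there is a wand-free formula $E_k(\alpha,\beta)$ saying that some disjoint model of $\alpha$ with at most $k$ cells can be added so that $\beta$ holds. If $\vdash\alpha\Rightarrow\varphi$ and $\vdash\beta\Rightarrow\neg\psi$, then $\vdash E_k(\alpha,\beta)\Rightarrow\neg(\varphi\mathrel{-\!\!\ast}\psi)$.

*Proof.* Let $t$ range over the patterns with at most $k$ cells on $2k$ new variables $\bar v$. By Lemma 5, take a pure $\pi_t$ with $\vdash\hat t\Rightarrow(\alpha\Leftrightarrow\pi_t)$. Define

$$E_k(\alpha,\beta):=\bigvee\nolimits_t\exists\bar v\,(\mathtt{free}(t)\wedge\pi_t\wedge\beta[t]).$$

It suffices to refute $\xi:=\mathtt{free}(t)\wedge\pi_t\wedge\beta[t]\wedge(\varphi\mathrel{-\!\!\ast}\psi)$ for each $t$. The formula $\xi\ast\hat t$ implies $\beta$ by (3), and it implies $\psi$ by (Adj). So it is refutable.

We now remove the cells of $t$ one at a time. Suppose $\vdash\neg(\xi\ast\hat u\ast x\mapsto y)$, where $u$ and $x\mapsto y$ are disjoint parts of $t$. Then (Adj) and (W) give $\vdash\xi\ast\hat u\Rightarrow\mathtt{alloc}(x)$. Theorem 8 gives $\vdash\mathtt{free}(t)\ast\hat u\Rightarrow\neg\mathtt{alloc}(x)$. Hence $\vdash\neg(\xi\ast\hat u)$. In the end, $\vdash\neg\xi$. ∎

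**Theorem 14.** $\mathcal H_{-\!\ast}$ derives every valid formula all of whose wands are bounded. The derivation needs no wands other than subformulae of this formula and formulae $x\mapsto y\mathrel{-\!\!\ast}\bot$.

*Proof.* By Theorem 8, it suffices to show by induction that each such formula is provably equivalent to a wand-free one. Consider $\varphi\mathrel{-\!\!\ast}\psi$ with bound $k$, where $\vdash\varphi\Leftrightarrow\alpha$ and $\vdash\neg\psi\Leftrightarrow\beta$ for wand-free $\alpha,\beta$. By Lemma 13, the wand implies $\neg E_k(\alpha,\beta)$. Conversely, $\neg E_k(\alpha,\beta)\ast\alpha\Rightarrow\neg\beta$ is valid and wand-free, hence derivable. We conclude by (Adj). ∎

### 5.2 An infinitary rule for the full logic

Let $(\omega)$ be the sound rule: from $\mathtt{size}\le n\Rightarrow\varphi$ for all $n$, infer $\varphi$.

**Theorem 15.** $\mathcal H_{-\!\ast}$ with $(\omega)$ is sound and complete for $\mathrm{SL}(\ast,\exists,{-\!\!\ast})$.

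*Proof.* We construct, by induction on $\theta$, wand-free formulae $\theta_n$ such that $\vdash\mathtt{size}\le n\Rightarrow(\theta\Leftrightarrow\theta_n)$. Completeness then follows from Theorem 8 and $(\omega)$. Since $\mathtt{size}\le n$ is inherited, only the case $\theta=\varphi\mathrel{-\!\!\ast}\psi$ needs an argument.

Up to isomorphism on the free variables of $\theta$, there are finitely many states with at most $n$ cells. So there is $k$ such that each of them that falsifies $\theta$ has a counter-extension with at most $k$ cells. Put

$$\theta_n:=\neg E_k(\mathtt{size}\le k\wedge\varphi_k,\ \mathtt{size}\le n+k\wedge\neg\psi_{n+k}).$$

Lemma 13 gives $\vdash\theta\Rightarrow\theta_n$. By the choice of $k$, the formula $(\mathtt{size}\le n\wedge\theta_n)\ast\varphi\Rightarrow\psi$ is valid. Under $\mathtt{size}\le m$, we may provably replace $\varphi,\psi$ in it by $\varphi_m,\psi_m$. So Theorem 8 derives it under this hypothesis, for every $m$. Now apply $(\omega)$ and (Adj). ∎

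### 5.3 Which logics have a finite internal calculus?

**Proposition 16.** $\mathrm{SL}(\ast,{-\!\!\ast})$ has a sound and complete finite internal calculus.

*Proof.* Here $\mathtt{alloc}(x)$ stands for $x\hookrightarrow x\mathrel{-\!\!\ast}\bot$, and size constraints are written as size formulae. The calculus of [9, Figure 1] is sound and complete. It contains (Adj), $x\hookrightarrow y\Rightarrow\mathtt{alloc}(x)$ and $\neg\mathtt{alloc}(x)\Rightarrow\neg(x\mapsto y\mathrel{-\!\!\ast}\bot)$. Only three of its schemata have numbers or sets as parameters. One is a family of valid size formulae. The other two are

$$\neg\Big(\big(\mathtt{size}=1\wedge\bigwedge\nolimits_{x\in X}\neg\mathtt{alloc}(x)\big)\mathrel{-\!\!\ast}\bot\Big),$$

$$\neg\mathtt{alloc}(x)\Rightarrow\neg\Big(\big(\mathtt{alloc}(x)\wedge\mathtt{size}=1\wedge\bigwedge\nolimits_{y\in X}\neg x\hookrightarrow y\big)\mathrel{-\!\!\ast}\bot\Big).$$

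Replace these three schemata by System 1, (Cell-Ind), the rule (New) with $\mathtt{alloc}$ in place of $\mathtt{occ}$, and the valid axioms $\mathtt{alloc}(x)\ast\top\Rightarrow\mathtt{alloc}(x)$ and $z\mapsto z\wedge\mathtt{alloc}(x)\Rightarrow x=z$.

Lemma 10 derives the first family. For the other two, Lemma 2 lets us assume $\neg\mathtt{alloc}(z)\wedge z\ne X$ for a new variable $z$. If $\pi$ is pure and $\vdash\pi\wedge\alpha\Rightarrow\alpha'$, then (Adj) gives $\vdash\pi\wedge(\alpha'\mathrel{-\!\!\ast}\bot)\Rightarrow(\alpha\mathrel{-\!\!\ast}\bot)$. Apply this with $z\ne X$ as $\pi$. Taking $z\mapsto z$ and $x\mapsto z$ as $\alpha$ yields the two displayed schemata, respectively. ∎

**Theorem 17.** Let $S$ be a non-empty subset of $\{\mathtt{ls},\ \exists{:}{\leadsto},\ \exists,\ {-\!\!\ast}\}$. The following are equivalent.

1. $\mathrm{SL}(\ast,S)$ has a sound and complete finite internal calculus.
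2. Validity in $\mathrm{SL}(\ast,S)$ is decidable.
3. Either $S$ does not contain ${-\!\!\ast}$, or $S=\{{-\!\!\ast}\}$.

*Proof.* The predicate $\mathtt{ls}$ is definable by a fixed formula of the guarded logic, and the guarded quantifier by a fixed schema of $\mathrm{SL}(\ast,\exists)$ [8, Section 4.1; 6].

If (3) holds, the logic is decidable [6, 8]. A finite calculus is given by Theorem 8, Theorem 12 or Proposition 16, after adding the defining equivalences of any weaker features in $S$.

If (3) fails, $\mathrm{SL}(\ast,{-\!\!\ast},\mathtt{ls})$ translates effectively into the logic. The valid formulae of $\mathrm{SL}(\ast,{-\!\!\ast},\mathtt{ls})$ are not recursively enumerable [7; 8, Section 2]. So both (1) and (2) fail. ∎

## 6 Conclusion

First-order separation logic without the wand has a finite internal axiomatisation over finite heaps. For the four features considered here, undecidability is the only obstacle to such an axiomatisation. No core formulae were needed in Sections 3 and 4: laws for one cell, the elimination of irrelevant variables and induction were enough.

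We have not examined the independence of the axioms or the lengths of derivations. We also do not know whether (Ind) can be weakened to induction on subheaps alone, without the redirection of a pointer.

## References

[1] T. Antonopoulos and A. Dawar. Separating graph logic from MSO. In *FoSSaCS*, 2009.

[2] S. Arnborg, B. Courcelle, A. Proskurowski and D. Seese. An algebraic theory of graph reduction. *Journal of the ACM* 40(5), 1993.

[3] F. S. de Boer and H.-D. A. Hiep. First-order hybrid separation logic. *Journal of Automated Reasoning* 69:26, 2025.

[4] F. S. de Boer, H.-D. A. Hiep and S. de Gouw. The logic of separation logic: models and proofs. In *TABLEAUX*, 2023.

[5] F. S. de Boer, H.-D. A. Hiep and S. de Gouw. Dynamic separation logic. arXiv:2309.08962, 2023.

[6] R. Brochenin, S. Demri and E. Lozes. On the almighty wand. *Information and Computation* 211, 2012.

[7] S. Demri, E. Lozes and A. Mansutti. The effects of adding reachability predicates in propositional separation logic. In *FoSSaCS*, 2018.

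[8] S. Demri, E. Lozes and A. Mansutti. Internal calculi for separation logics. In *CSL*, LIPIcs 152, 2020. arXiv:1910.05016.

[9] S. Demri, E. Lozes and A. Mansutti. A complete axiomatisation for quantifier-free separation logic. *Logical Methods in Computer Science* 17(3:17), 2021.

[10] K. Doets. *Completeness and Definability: Applications of the Ehrenfeucht Game in Second-Order and Intensional Logic*. PhD thesis, University of Amsterdam, 1987.

[11] N. Elad, A. Murali and S. Shoham. Separating the wheat from the chaff: understanding (in-)completeness of proof mechanisms for separation logic with inductive definitions. *Proceedings of the ACM on Programming Languages* 10(POPL), 2026.

[12] A. Gheerbrant and B. ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. *Logical Methods in Computer Science* 8(4:12), 2012.

[13] Z. Hóu and A. Tiu. Completeness for a first-order abstract separation logic. In *APLAS*, 2016.

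[14] E. Lozes. Separation logic preserves the expressive power of classical logic. In *SPACE*, 2004.

[15] J. C. Reynolds. Separation logic: a logic for shared mutable data structures. In *LICS*, 2002.
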